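\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{exm}[thrm]{Example}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hnn}{\mathbb{H}^{n+1}}
\newcommand{\HP}{\mathbb{H}P^{n+1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Ivanov, Minchev and Vassilev that a
quaternionic contact (qc) hypersurface of $\Hnn$ lies on one of three
hyperquadrics, up to a quaternionic affine map, and that a qc-hypersurface of
any hyper-K\"ahler manifold is qc-conformal to a qc-Einstein space. The Codazzi
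equation shows that the second fundamental form extends to a quaternionic
Hermitian form on the ambient tangent spaces, and that this extension, divided
by its length, is parallel.
\end{abstract}

\title{Quaternionic contact hypersurfaces and the Codazzi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

A real hypersurface $M$ of a hyper-K\"ahler manifold has a largest subbundle
$H\subset TM$ preserved by the three complex structures. Following Duchemin
\cite{D1}, one calls $M$ a quaternionic contact (qc) hypersurface when $H$, with
these complex structures, is a qc-structure in the sense of Biquard \cite{Biq}.
Ivanov, Minchev and Vassilev discovered that this condition is very rigid. The
purpose of this paper is to give a simpler proof of their two main results,
\cite[Theorems 1.1 and 1.2]{IMV}. The first concerns the flat space.

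\begin{thrm}\label{t:flat}
Every connected qc-hypersurface $M$ of $\Hnn$ is mapped by some quaternionic
affine transformation into one of the hyperquadrics
\[
|q|^2+\re p=0,\qquad |q|^2+|p|^2=1,\qquad |q|^2-|p|^2=-1,
\]
where $(q,p)\in\mathbb H^n\times\mathbb H$. When $M$ is compact, its image is the
whole 3-Sasakian sphere $|q|^2+|p|^2=1$.
\end{thrm}

The second allows an arbitrary hyper-K\"ahler metric.

\begin{thrm}\label{t:einstein}
The qc-conformal class of a qc-hypersurface of a hyper-K\"ahler manifold contains
a qc-Einstein structure.
\end{thrm}

As in \cite{IMV}, both come from a stronger statement, Theorem~\ref{t:parallel}
below: a multiple of the second fundamental form extends to a form $\Delta$ which
is quaternionic Hermitian and parallel along $M$. We prove this in full, in all
dimensions $4n+3\geq7$. We also recover the degeneracy of the ambient curvature
along $M$ (Lemma~\ref{l:curvature}) and the classification in $\HP$
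(Corollary~\ref{c:projective}).

The only earlier proof known to us is the original one, on which the sequel
\cite{IMV3} also relies. It chooses a conformal factor by a volume normalization,
differentiates an identity between $(2n+3)$-forms, and decomposes the result into
types to show that the $\mathfrak{sp}(1)$-connection forms of the Biquard
connection vanish on $H$. The theory of qc-Einstein manifolds then determines the
second fundamental form, and the derivative of $\Delta$ is shown to vanish one
component at a time.

We work with the ambient connection only. Two substitutions in the Codazzi
equation produce the Hermitian extension, and we normalize it to have length one.
Its derivative is then governed by a symmetric cubic form, which vanishes by the
one-line computation \eqref{e:key}. No volume normalization is needed, and neither
the Biquard connection nor qc-Einstein theory enters the construction of $\Delta$.
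The proof of Theorem~\ref{t:flat} quotes no result from the literature. In the
curved case we quote two: holomorphic sectional curvature determines a K\"ahler
curvature tensor, and the structure equations \eqref{e:structure} imply the
qc-Einstein condition. The latter criterion is used in \cite{IMV} as well.

The objects $\Delta$, $\lambda$, $\xi$ below, and formulas \eqref{e:normal form}
and \eqref{e:deta}, already appear in \cite{IMV}, where they are obtained after
the qc-Einstein property. Our strategy is modeled on the Maschke--Pick--Berwald
theorem of affine geometry, which recognizes quadrics by the vanishing of a cubic
form, see \cite{NS}. The proof of Lemma~\ref{l:invariance} adapts the classical
argument that the kernel of a Codazzi tensor is integrable. For the related
characterization of Hermitian quadrics in complex space, which we do not use, see
\cite{DT,Bolt}.

\begin{conv}
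The following notation is fixed.
\begin{enumerate}[a)]
\item Manifolds are smooth, connected and without boundary, and $n\geq1$.
\item The indices $s,t$ run over $1,2,3$, and $(i,j,k)$ is a cyclic permutation
of $(1,2,3)$.
\item The letters $A,B,C$ stand for vectors or vector fields tangent to $M$, the
letters $X,Y$ for those in $H$, and $v,w$ for ambient vectors at points of $M$.
\item Tensors and connections are extended complex linearly to complex vectors.
\end{enumerate}
\end{conv}

\section{Preliminaries}

\subsection{QC-manifolds}
A qc-structure on a $(4n+3)$-manifold is given locally by three independent
1-forms $\eta_s$, a metric $g$ on $H=\bigcap_s\ker\eta_s$, and $g$-orthogonal
complex structures $I_1$, $I_2$, $I_3=I_1I_2=-I_2I_1$ on $H$, such that
$d\eta_s(X,Y)=2g(I_sX,Y)$. A qc-conformal change multiplies
$(\eta_1,\eta_2,\eta_3)$ by a positive function and an $SO(3)$-valued function.
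The Reeb fields $\xi_s$ are defined by
\[
\eta_s(\xi_t)=\delta_{st},\qquad d\eta_s(\xi_t,X)+d\eta_t(\xi_s,X)=0.
\]
For $n=1$ their existence is an additional condition \cite{D}; on hypersurfaces
we shall exhibit them. The 2-forms $\omega_s$ are given by
$\omega_s(X,Y)=g(I_sX,Y)$ and $\omega_s(\xi_t,\cdot)=0$.

The structure is qc-Einstein if the Ricci tensor of its Biquard connection
\cite{Biq} restricts on $H$ to a multiple of $g$. All we need about this notion is
the following criterion \cite[Theorem 5.1]{IMV2}, see also
\cite[Lemma 4.18]{IMV1}: \emph{a qc-structure is qc-Einstein if, for some constant
$S$,}
\begin{equation}\label{e:structure}
d\eta_i=2\omega_i+S\,\eta_j\wedge\eta_k .
\end{equation}

\subsection{QC-hypersurfaces}\label{ss:hyp}
Let $(K,G,J_1,J_2,J_3)$ be a hyper-K\"ahler manifold of dimension $4n+4$, with
Levi-Civita connection $D$. We refer to the endomorphisms
$u=u_0+\sum_su_sJ_s$ as quaternions, and write $\mathbb S$ for the sphere of
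imaginary unit quaternions. A symmetric bilinear form $b$ is called
\emph{Hermitian} if it is invariant under all three $J_s$. Each $J\in\mathbb S$ is
then skew-symmetric for $b$, so that
\begin{equation}\label{e:hermitian}
b(uv,uw)=|u|^2\,b(v,w),\qquad b(v,Jv)=0 .
\end{equation}
Let $R(v,w)=[D_v,D_w]-D_{[v,w]}$ and $R(v,w,v',w')=G(R(v,w)v',w')$. Since $R(v,w)$
commutes with the $J_s$, pair symmetry gives, for a unit quaternion $u$,
\begin{equation}\label{e:R}
R(v,w,uv',uw')=R(v,w,v',w')=R(uv,uw,v',w').
\end{equation}

For a hypersurface $M\subset K$ with local unit normal $N$, the bundle $H$ is the
orthogonal complement of $N,J_1N,J_2N,J_3N$. Put
\[
\nu=G(N,\cdot),\qquad \hat\eta_s(A)=-\nu(J_sA),\qquad
h(A,B)=(D_A\nu)(B)=-\nu(D_AB).
\]
Thus $h$ is symmetric, and $-h$ is the second fundamental form.

\begin{dfn}[\cite{D1}]
We call $M$ a \emph{qc-hypersurface} if it has a qc-structure with horizontal space
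$H$ whose endomorphisms $I_s$ span the same bundle as the $J_s|_H$.
\end{dfn}

For a qc-hypersurface, \emph{$h|_H$ is Hermitian and definite}
\cite[Proposition 2.1]{D1}. Requiring it to be positive fixes $N$ globally, and the
forms $\hat\eta_s$ with the metric $h|_H$ then represent the given qc-conformal
class. The short verification is included in the Appendix.

We shall use a simple observation. Factoring a unit quaternion out of the component
of $w$ in $H^\perp$, we can write any $w\in TK|_M$ as
\begin{equation}\label{e:polar}
w=uv,\qquad |u|=1,\quad v\in H\oplus\R N .
\end{equation}
For $v\in H\oplus\R N$, all the vectors $Jv$, $J\in\mathbb S$, are tangent to $M$.
In particular, a Hermitian form $b$ on $TK|_M$ is determined by its restriction to
$TM$, because $b(w,w)=b(Jv,Jv)$.

\section{QC-hypersurfaces in a general hyper-K\"ahler manifold}

This section proves the following form of \cite[Theorem 3.1]{IMV}, which contains
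Theorem~\ref{t:einstein}.

\begin{thrm}\label{t:parallel}
Let $M$ be a qc-hypersurface of a hyper-K\"ahler manifold $K$. There are a positive
function $f$ on $M$ and a Hermitian form $\Delta$ on $TK|_M$ such that, with
$\lambda=f\nu$,
\begin{equation}\label{e:main}
\Delta|_{TM}=fh,\qquad D_A\Delta=0,\qquad D_A\lambda=\Delta(A,\cdot).
\end{equation}
Any parallel Hermitian form on $TK|_M$ whose restriction to $TM$ is pointwise
proportional to $h$ is a constant multiple of $\Delta$. The forms
$\eta_s=f\hat\eta_s$ define a qc-Einstein structure with horizontal metric
$\Delta|_H$.
\end{thrm}

The model hypersurfaces explain the meaning of \eqref{e:main}.

\begin{exm}\label{ex:quadrics}
For $\kappa\in\R$, consider the zero set in $\mathbb H^n\times\mathbb H$ of
\[
F_\kappa(q,p)=|q|^2+\kappa|p|^2+2\re p .
\]
Here \eqref{e:main} holds with $\lambda=\frac12dF_\kappa$ and with $\Delta$ the
quadratic part of $F_\kappa$. For $\kappa=0$, taking $2p$ as a new coordinate gives
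the first hyperquadric of Theorem~\ref{t:flat}. For $\kappa\neq0$ the equation reads
$\kappa|q|^2+|\kappa p+1|^2=1$. In the coordinates $\sqrt{|\kappa|}\,q$ and
$\kappa p+1$, this is the second hyperquadric if $\kappa>0$ and the third if
$\kappa<0$.
\end{exm}

\subsection{Proof of Theorem~\ref{t:parallel}}
The first step extends the invariance of $h$ from $H$ to all vectors for which it
makes sense.

\begin{lemma}\label{l:invariance}
If $A,B\in TM\cap J_sTM$, then $h(J_sA,J_sB)=h(A,B)$.
\end{lemma}

\begin{proof}
By cyclic symmetry take $s=1$. Let $E\subset H\otimes\CC$ and
$L\subset TM\otimes\CC$ consist of the vectors on which $J_1$ acts as
$-\sqrt{-1}$. Then
\[
L=E\oplus\CC W,\qquad W=J_2N+\sqrt{-1}\,J_3N,
\]
and the coefficient of $W$ in $C\in L$ is $-\nu(J_2C)$. It suffices to prove
$h(L,L)=0$, since $h(A,B)-h(J_1A,J_1B)$ is the real part of
$h(A+\sqrt{-1}J_1A,\,B+\sqrt{-1}J_1B)$.

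Let $X,Y$ be local sections of $E$. The $J_1$-invariance of $h|_H$ and \eqref{e:R}
give $h(X,Y)=0$ and $R(X,Y)=0$. Suppose that $C$ is a section of $L$ with
$h(E,C)=0$. Then $D_XC$ and $D_YC$ are tangent to $M$, and they lie in $L$ because
$DJ_1=0$. Hence $\nu(R(X,Y)C)=0$ becomes the Codazzi equation
\begin{equation}\label{e:codazzi0}
h([X,Y],C)=h(X,D_YC)-h(Y,D_XC).
\end{equation}

Every section of $E$ is an admissible $C$. So $D_XY\in L$, and its coefficient of
$W$ is $-\nu(D_X(J_2Y))=h(X,J_2Y)$, which is skew-symmetric in $X,Y$. Writing
$\sigma=h(X,J_2Y)$, we have modulo $E$
\[
D_XX\equiv0,\qquad D_YX\equiv-\sigma W,\qquad [X,Y]\equiv2\sigma W .
\]
Given a nowhere zero $X$, choose $Y=J_2\bar X\in E$, so that
$\sigma=-h(X,\bar X)\neq0$. With $C=X$, equation \eqref{e:codazzi0} reads
$2\sigma h(W,X)=-\sigma h(X,W)$. Thus $h(X,W)=0$, and so $h(E,L)=0$. Now $C=W$ is
admissible too, and \eqref{e:codazzi0} reads $2\sigma h(W,W)=0$. Hence $h(L,L)=0$.
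\end{proof}

\begin{lemma}\label{l:extension}
The form $h$ extends to a smooth Hermitian form $\hat\Delta$ on $TK|_M$. Moreover,
there is a smooth field $\zeta$ with $\zeta-N\in H$ and $\hat\Delta(\zeta,H)=0$.
\end{lemma}

\begin{proof}
As $h|_H$ is nondegenerate, there is a unique $\zeta_s\in J_sN+H$ with
$h(\zeta_s,H)=0$. We have $J_i\zeta_j\in J_kN+H$, and Lemma~\ref{l:invariance}
gives $h(J_i\zeta_j,J_iX)=h(\zeta_j,X)=0$. By uniqueness $J_i\zeta_j=\zeta_k$.
Therefore $\zeta=-J_1\zeta_1\in N+H$ satisfies $J_s\zeta=\zeta_s$ for all $s$. The
same lemma gives
\[
h(\zeta_j,\zeta_j)=h(\zeta_k,\zeta_k),\qquad
h(\zeta_j,\zeta_k)=-h(\zeta_k,\zeta_j),
\]
so $h(\zeta_s,\zeta_t)=c\,\delta_{st}$ for a function $c$. Every ambient vector is
uniquely $X+u\zeta$ with $u$ a quaternion, and the required form is
$\hat\Delta(X+u\zeta,X+u\zeta)=h(X,X)+c|u|^2$.
\end{proof}

The form $\hat\Delta$ vanishes nowhere, so we can divide it by its length with
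respect to $G$. Set
\[
f=|\hat\Delta|^{-1},\qquad \Delta=f\hat\Delta,\qquad \lambda=f\nu,\qquad
\xi=f^{-1}\zeta,\qquad g=\Delta|_H,\qquad \kappa=\Delta(\xi,\xi).
\]
Then $|\Delta|=1$, $\Delta|_{TM}=fh$, and
\begin{equation}\label{e:normal form}
\Delta(X+u\xi,X+u\xi)=g(X,X)+\kappa|u|^2,\qquad \lambda(X+u\xi)=\re u .
\end{equation}
The covectors $D_A\lambda$ and $\Delta(A,\cdot)$ agree on $TM=\ker\lambda$. Hence
there is a 1-form $\tau$ on $M$ with
\begin{equation}\label{e:tau}
D_A\lambda=\Delta(A,\cdot)+\tau(A)\lambda .
\end{equation}
Define
\[
P_A=D_A\Delta-\tau(A)\Delta .
\]
Each $P_A$ is a Hermitian form, since the $J_s$ are parallel. Differentiating
\eqref{e:tau} and evaluating on $C\in TM$ gives
\[
(D_AD_B\lambda)(C)=(D_A\Delta)(B,C)+\Delta(D_AB,C)+\tau(B)\Delta(A,C).
\]
Skew-symmetrize in $A,B$ and subtract $(D_{[A,B]}\lambda)(C)=\Delta([A,B],C)$. The
result is the Codazzi equation in the form
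\begin{equation}\label{e:codazzi}
P_A(B,C)-P_B(A,C)=-\lambda(R(A,B)C)=-f\,R(A,B,C,N).
\end{equation}

Next we show that the right-hand side vanishes. This is \cite[Theorem 3.10]{IMV},
which is deduced there from the parallelism of $\Delta$. For $K=\Hnn$ the step can
be skipped.

\begin{lemma}\label{l:curvature}
We have $R(v,w)N=0$ for all $v,w\in TK|_M$.
\end{lemma}

\begin{proof}
Fix a point of $M$, and for $J\in\mathbb S$ put $\Phi_J(v)=R(v,Jv,Jv,v)$. Write
$J=J'J''$ with anticommuting $J',J''\in\mathbb S$. For $v\in H\oplus\R N$ we may take
$(A,B,C)=(J'v,J''v,Jv)$ in \eqref{e:codazzi}. Since $C=J'B=-J''A$, both terms on the
left vanish by \eqref{e:hermitian}. Also $R(J'v,J''v)=-R(J'v,J'Jv)=-R(v,Jv)$ by
\eqref{e:R}. Thus $R(v,Jv,Jv,N)=0$. By the symmetries of $R$, the derivative of
$\Phi_J$ at $v$ in the direction $N$ is $4R(v,Jv,Jv,N)$. Therefore
\[
\Phi_J(v)=\Phi_J(\pi v),\qquad v\in H\oplus\R N,\quad J\in\mathbb S,
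\]
where $\pi$ is the $G$-orthogonal projection onto $H$.

A unit quaternion $u$ commutes with $\pi$, and $\Phi_J\circ u=\Phi_{u^{-1}Ju}$ by
\eqref{e:R}. So \eqref{e:polar} gives $\Phi_J(w)=\Phi_J(\pi w)$ for every $w$. Now $R$
and $\pi^*R$ are algebraic curvature tensors, both $J$-invariant in each pair of
arguments. Two such tensors which agree on all quadruples $(w,Jw,Jw,w)$ are equal
\cite[Chapter IX, Proposition 7.1]{KN}. Hence $R=\pi^*R$, and the lemma follows from
$\pi N=0$.
\end{proof}

\begin{lemma}\label{l:parallel}
We have $\tau=0$ and $D_A\Delta=0$ for all $A\in TM$.
\end{lemma}

\begin{proof}
By \eqref{e:codazzi} and Lemma~\ref{l:curvature}, $P_A(B,C)$ is totally symmetric on
$TM$. Given $A\in TM$, the linear function $J\mapsto\nu(JA)$ on the imaginary
quaternions vanishes at some $J\in\mathbb S$. Then $JA\in TM$, and
\eqref{e:hermitian} gives
\begin{equation}\label{e:key}
P_A(A,A)=P_A(JA,JA)=P_{JA}(A,JA)=0 .
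\end{equation}
By polarization each $P_A$ vanishes on $TM$. Being Hermitian, it vanishes on $TK|_M$.
Thus $D_A\Delta=\tau(A)\Delta$, and differentiating $|\Delta|^2=1$ gives $\tau=0$.
\end{proof}

Together with \eqref{e:tau}, this proves \eqref{e:main}. If $\Delta'$ is another
parallel Hermitian form proportional to $h$ on $TM$, then $\Delta'=\phi\Delta$ on $TM$
for a function $\phi$, and hence on $TK|_M$. The function
$\phi=\langle\Delta',\Delta\rangle$ is constant because both forms are parallel.

It remains to verify \eqref{e:structure} for
$\eta_s=f\hat\eta_s=-\lambda\circ J_s|_{TM}$. By \eqref{e:main},
\begin{equation}\label{e:deta}
d\eta_s(A,B)=-\Delta(A,J_sB)+\Delta(B,J_sA)=2\Delta(J_sA,B).
\end{equation}
In view of \eqref{e:normal form}, the fields $\xi_s=J_s\xi$ satisfy
$\eta_s(\xi_t)=\delta_{st}$ and
\[
d\eta_s(X,Y)=2g(J_sX,Y),\qquad d\eta_s(\xi_t,X)=0,\qquad
d\eta_i(\xi_i,\xi_t)=0,\qquad d\eta_i(\xi_j,\xi_k)=2\kappa .
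\]
So they are the Reeb fields, and $d\eta_i=2\omega_i+2\kappa\,\eta_j\wedge\eta_k$.
Finally, $\Delta(\xi,\cdot)=\kappa\lambda$ and $\lambda(\xi)=1$, whence
\[
d\kappa(A)=2\Delta(\xi,D_A\xi)=2\kappa\lambda(D_A\xi)=-2\kappa(D_A\lambda)(\xi)
=-2\kappa\Delta(A,\xi)=0 .
\]
Thus \eqref{e:structure} holds with the constant $S=2\kappa$.
Theorems~\ref{t:parallel} and \ref{t:einstein} are proved. \qed

\section{QC-hypersurfaces in the flat quaternion space}

On $\Hnn$ let $J_1,J_2,J_3$ be right multiplication by $-\mathbf i$, $-\mathbf j$,
$-\mathbf k$. Translations and the elements of $GL(n+1,\mathbb H)$ are quaternionic
affine maps, and we need no others.

\subsection{Proof of Theorem~\ref{t:flat}}
Translate $M$ so that it contains the origin. By \eqref{e:main}, $\Delta$ is a
constant form on $\Hnn$, and the covector $\lambda_x-\Delta(x,\cdot)$ is independent
of $x\in M$, hence equal to $\lambda_0$. The polynomial
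\[
F(x)=\Delta(x,x)+2\lambda_0(x)
\]
therefore has $dF_x=2\lambda_x$ at each $x\in M$. So $F$ is constant on $M$, with
value $F(0)=0$.

Choose a quaternionic basis $e_1,\dots,e_n$ of $H$ at the origin such that the vectors
$e_a,J_se_a$ are $g$-orthonormal. In the coordinates $x=\sum_ae_aq_a+\xi(0)\,p$,
formula \eqref{e:normal form} says that $F=F_{\kappa}$ with $\kappa=\kappa(0)$. The
substitutions of Example~\ref{ex:quadrics} now map $M$ into one of the three
hyperquadrics.

The image of $M$ is open in that hyperquadric, and also closed if $M$ is compact. The
three hyperquadrics are diffeomorphic to $\R^{4n+3}$, $S^{4n+3}$ and
$\R^{4n}\times S^3$. All are connected and only the second is compact, which gives the
last assertion. \qed

\subsection{QC-hypersurfaces in the projective space}
The definition of a qc-hypersurface involves only the bundle spanned by the $J_s$. It
therefore makes sense in $\HP$, and agrees in affine charts with the one above. We
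recover the following result of \cite{IMV}.

\begin{cor}\label{c:projective}
A connected qc-hypersurface of $\HP$ is equivalent under $GL(n+2,\mathbb H)$ to an
open subset of the sphere $|q_1|^2+\dots+|q_{n+1}|^2=|q_{n+2}|^2$.
\end{cor}

\begin{proof}
Each equation in Theorem~\ref{t:flat} homogenizes to a quaternionic Hermitian form of
signature $(n+1,1)$. So every point of $M$ has a neighborhood in $M$ that lies on a
projective image of the sphere. These images are compact connected real-analytic
hypersurfaces, so two of them sharing an open piece coincide. Since $M$ is connected,
one image contains all of $M$.
\end{proof}

\section{Appendix}

For completeness we prove the fact recalled in Section~\ref{ss:hyp}, essentially by
Duchemin's argument \cite[Proposition 2.1]{D1}.

\begin{lemma}
Let $(\eta'_s,I_s,g')$ be a local qc-structure of a qc-hypersurface, rotated by an
$SO(3)$-valued function so that $I_s=J_s|_H$. Then $\hat\eta_s=a\eta'_s$ and
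$h|_H=ag'$ for a nowhere zero function $a$.
\end{lemma}

\begin{proof}
Both triples of 1-forms span the annihilator of $H$, so
$\hat\eta_s=\sum_ta_{st}\eta'_t$ with $(a_{st})$ invertible. Differentiating and
restricting to $H$, we get
\[
h(J_sX,Y)-h(X,J_sY)=2\sum_ta_{st}\,g'(J_tX,Y).
\]
Replacing $(X,Y)$ by $(J_sX,J_sY)$ preserves the left side and changes the sign of
exactly the terms with $t\neq s$ on the right. Hence $(a_{st})$ is diagonal, and
$Y=J_sX$ gives
\begin{equation}\label{e:app}
h(X,X)+h(J_sX,J_sX)=2a_{ss}\,g'(X,X).
\end{equation}
Take $s=i$ and add the equations for $X$ and for $J_jX$:
\[
h(X,X)+\sum_th(J_tX,J_tX)=4a_{ii}\,g'(X,X).
\]
So the $a_{ii}$ have a common value $a\neq0$. Subtracting the last identity from the
sum of \eqref{e:app} over $s$ yields $h(X,X)=ag'(X,X)$.
\end{proof}

\end{document}
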